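# Exact Latin Hypercube Sampling for Models With Dependent Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Latin hypercube sample is called exact when each of its points has the prescribed joint law. Exact samples are shown to exist for every nonsingular Gaussian copula, and for a broad class of smooth copulas without tail dependence, as soon as the sample size exceeds a power of the dimension. Up to a factor $1+\varepsilon$, their variance obeys the bounds that Stein and Owen obtained for independent inputs. Two impossibility results show that neither the tail condition nor the polynomial sample size can be dropped.

&nbsp;

Propagating uncertainty through a computer code usually means running the code at a limited number of input values and averaging the results. When the inputs are calibrated constants, material properties or asset returns, they are seldom independent. A design that misrepresents their dependence then produces an error that replication does not remove.

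A standard design for such studies is the Latin hypercube of McKay, Beckman and Conover (1979). Consider an output $f(X)$, where $X=(X_1,\dots,X_d)$ has law $P$ and $d\ge2$. After quantile transformations we may assume that each $X_i$ is uniform on $(0,1)$, so that $P$ is a copula. The *strata* are the intervals $I_a=((a-1)/n,a/n]$, $a=1,\dots,n$, and a *cell* is a product of $d$ strata. A random design $X^1,\dots,X^n$ is

- *Latin* if, almost surely, each stratum of each coordinate contains exactly one point;
- *exact* if each $X^k$ has law $P$.

Exactness makes the estimator $\hat I(f)=n^{-1}\sum_k f(X^k)$ unbiased. The Latin property makes it error-free on the space $\mathcal A_n$ of functions $\sum_i g_i(x_i)$ with each $g_i$ constant on the strata.

For independent inputs the classical design has both properties, and Owen (1997) showed that $\operatorname{Var}\hat I(f)\le \operatorname{Var}f(X)/(n-1)$. Writing $\|\cdot\|$ for the norm of $L^2(P)$, it follows that

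$$\operatorname{Var}\hat I(f)\le\frac1{n-1}\min_{g\in\mathcal A_n}\|f-g\|^2. \tag{1}$$

This contains the result of Stein (1987) that the additive part of $f$ does not contribute to the asymptotic variance.

Extensions to dependent inputs have been sought since Iman and Conover (1982), but the available methods give up either exactness or the Latin property. Mondal and Mandal (2020) even state that the two are incompatible. We show that they are compatible for every nonsingular Gaussian copula and for many other laws, once $n$ exceeds a power of $d$. Moreover, (1) then holds up to a factor $1+\varepsilon$, with one design for all square integrable $f$. We also show that the incompatibility is real for some common models, such as strongly dependent Clayton copulas.

Section 1 discusses the existing approaches. Section 2 describes the new design and states the theorems. Section 3 applies them to standard copulas, and Section 4 lists the remaining questions. The assumptions and proofs are collected in the appendix.

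## 1. DESIGNS FOR DEPENDENT INPUTS

### 1.1 Rank-Based Methods

Iman and Conover (1982) reorder the columns of a Latin hypercube to approach a target rank correlation matrix. Stein (1987) copies instead the ranks of an i.i.d. sample from $P$. Packham and Schmidt (2010) proved that the resulting estimator is consistent and asymptotically unbiased. They also obtained a bivariate central limit theorem, which Aistleitner, Hofer and Tichy (2012) extended to any dimension. Both papers establish an asymptotic variance reduction under monotonicity conditions on $f$ and further conditions on $P$.

These designs are Latin and easy to generate, but they are not exact in general. They can also be less precise than plain Monte Carlo. Take a bivariate Gaussian copula with correlation $\rho$, put $z_i=\Phi^{-1}(x_i)$, and let

$$f(x)=z_1z_2-\frac{\rho}{1+\rho^2}(z_1^2+z_2^2).$$

Then $\operatorname{Var}f(X)=(1-\rho^2)^2/(1+\rho^2)$. With the points placed at the ranks divided by $n+1$, $\hat I(f)$ is an affine function of the normal scores rank correlation, with slope tending to 1. Its asymptotic variance is therefore $(1-\rho^2)^2$ (Klaassen and Wellner 1997), which is larger by the factor $1+\rho^2$.

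### 1.2 Stratification of Other Variables

Mondal and Mandal (2020) pass an ordinary Latin hypercube through successive conditional quantile functions. Their design is exact, but in general only the first input is stratified. The part of $f$ that is filtered out is additive in the transformed variables, and it depends on the order of the inputs. In their Section 2.2 they assert, without an argument, that for dependent variables "all marginal distributions cannot be stratified simultaneously while preserving the complete joint distribution".

Lambert, Helbert and Lauvernet (2024) obtain unbiased weighted estimators by stratifying a group of dependent inputs into Voronoi cells. The individual margins within the group are again not Latin.

### 1.3 Randomized Rounding

Let $p$ be the law, on $\{1,\dots,n\}^d$, of the cell containing $X$. An exact Latin design exists if and only if the array $np$ is a convex combination of 0–1 arrays with unit margins. For $d=2$ this always holds by Birkhoff's theorem, which gives no control of the variance. For $d\ge3$ there are further constraints, such as the clique inequalities of Balas and Saltzman (1989).

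Balanced sampling (Deville and Tillé 2004) and sub-isotropic rounding (Bansal and Garg 2017; Bansal 2019) preserve means while nearly preserving linear constraints. They are effective when there are far fewer constraints than points. Here about $dn$ constraints must hold exactly with only $n$ points, so these tools can handle only a coarse first stage.

## 2. NEW SAMPLING METHODOLOGY

We write $p$ as a mixture of product laws and draw one component for each point. Given the components, the problem splits into $d$ one-dimensional assignment problems. These are slightly infeasible, because the components drawn do not have exactly the right margins.

To repair this, we set aside a small share of the points, in the spirit of the absorbing method of Rödl, Ruciński and Szemerédi (2006). Each of them corrects a single coordinate. It corrects only errors made by groups of points independent of its own, as in cross-fitting (Schick 1986). These two rules make the repair exactly unbiased.

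### 2.1 Formulation of the Design

Fix $0<\varepsilon\le1/100$ and put $\alpha=\varepsilon/d$ and $\eta=\alpha\varepsilon^2/80$. The integers $K$, $m_-$, $s=Km_-$ and the threshold $m_+$ are chosen in Section 2.2.

*Blocks.* The first $s$ and last $s$ strata are called *extreme*, and each forms a block by itself. The other strata are grouped into *regular* blocks as follows. Let $J$ be the largest integer with $2^Js\le n/4$. For $0\le j<J$, cut the strata $2^js+1,\dots,2^{j+1}s$ into $K$ consecutive blocks of $2^jm_-$ strata, and do the same symmetrically at the right end. Cut the remaining central strata into consecutive blocks with sizes between $2^Jm_-$ and $2^{J+1}m_-$.

Denote the regular blocks, from left to right, by $B_1,\dots,B_M$. Block $B_b$ has $m_b$ strata, the last of which has index $n_b$. It is *small* if $m_b<m_+$.

A *box* is a product of $d$ blocks, called its sides. A box is *inner* if it has no extreme side, *simple* if it has exactly one extreme side and no small side, and *exceptional* otherwise.

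*Profiles.* A *profile* is a product law $\mu=\mu_1\otimes\dots\otimes\mu_d$ on the cells. A law on a block of $m$ strata is *$\eta$-flat* if all its masses lie between $(1-\eta)/m$ and $(1+\eta)/m$. A profile is $\eta$-flat on a box if each factor is $\eta$-flat on the corresponding side. Let $u_D$ be the uniform law on the cells of the box $D$.

By Lemma 1 of the appendix, $np$ is a finite weighted sum of profiles that are $\eta$-flat on boxes, and $u_D$ has weight at least $nP(D)/2$. From the weights of the $u_D$ we form three auxiliary groups. For each inner box $D$ and each direction $i$, with side $B_b$ in that direction:

- If $b<M$, let $D'$ be obtained by replacing this side with $B_{b+1}$. Groups 1 and 2 each receive the profile $(u_D+u_{D'})/2$, with label $(i,b)$ and weight $\alpha n\min\{P(D),P(D')\}$.
- Group 3 receives the profile $u_D$, with label $(i,b)$ and weight $\alpha nP(D)$.

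The weights of each group are then multiplied by a factor in $[1/2,1]$ that makes their total an integer. Each group uses at most $\varepsilon nP(D)$ of the weight of $u_D$. All that remains forms group 0. We obtain measures $W_0,\dots,W_3$ on a finite set of labelled profiles, with integer masses $N_0,\dots,N_3$, such that

$$\sum_{j=0}^3\int\mu\,dW_j=np,\qquad \int\mu\,dW_j\le2\varepsilon\,np\quad(j=1,2,3). \tag{2}$$

Put $\varphi_{ib}(\mu)=\mu_i(\{1,\dots,n_b\})$ for $b<M$. The design is generated as follows.

**Step 1.** Independently for $j=0,\dots,3$, draw $N_j$ profiles with mean measure $W_j$. For $j\ge1$ use Lemma 2, balancing the functions $\varphi_{ib}$ and the label indicators. Group 0 is drawn similarly, except that $2ds$ draws are arranged so that each extreme stratum of each direction is taken exactly once (see A.3).

This gives $n$ *rows* $\mu^1,\dots,\mu^n$. Let $N^j_{ib}$ be the number of rows of group $j$ with label $(i,b)$. Let $\Delta^j_{ib}$ be the sum of $\varphi_{ib}$ over group $j$, minus its expectation.

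**Step 2.** Each row of group 1 or 2 replaces its profile by $u_D$ or by $u_{D'}$. A row with label $(i,b)$ takes $u_D$ with probability

$$\frac12-\frac{\Delta^0_{ib}+\Delta^2_{ib}+\Delta^3_{ib}}{N^1_{ib}}\quad\text{in group 1},\qquad \frac12-\frac{\Delta^1_{ib}}{N^2_{ib}}\quad\text{in group 2}. \tag{3}$$

For each label, the choices in the two groups are made jointly by fixed-size pivotal sampling. Different labels are treated independently.

**Step 3.** Let $\Pi$ denote averaging over each block, and put

$$\delta_i=\sum_{k\in\text{group }0}(\mu_i^k-\Pi\mu_i^k).$$

Each row of group 3 with label $(i,b)$ replaces its $i$th factor by

$$a\mapsto\frac1{m_b}-\frac{\delta_i(a)}{N^3_{ib}},\qquad a\in B_b. \tag{4}$$

**Step 4.** For each direction $i$ and regular block $B_b$, the $i$th factors of the rows with that side now form a doubly stochastic matrix. Assign strata to these rows by the random permutation of Lemma 3, independently over $(i,b)$.

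**Step 5.** Each row now has a cell. Independently for each row, draw a point from $P$ conditioned on its cell. List the points in random order.

### 2.2 Choice of the Tuning Parameters

Let $L$, $\kappa$ and $\gamma$ be the constants of assumptions (A1) and (A2) in the appendix. Define successively

$$H_0=\log2+d\log(2n)+2dL(1+\log 2n)^\kappa\log n,\qquad H=L\,(2+\log(2d)+H_0+\kappa d)^\kappa,$$

$$K=\lceil8dH/\eta\rceil,\qquad\bar M=5K\log n,\qquad\Delta_*=9d\bar M/\varepsilon,$$

$$m_-=\lceil\bar M(5\Delta_*/\alpha)^2\rceil,\qquad s=Km_-,\qquad m_+=\bar M(3ds/\alpha)^2.$$

Each of these is bounded by a power of $\Lambda=dL\varepsilon^{-1}\log n$, with an exponent depending only on $\kappa$. The construction requires

$$n\ge8Km_+\qquad\text{and}\qquad d^2Ln\,(2Km_+/n)^{1+\gamma}\le\alpha^2. \tag{5}$$

### 2.3 Theoretical Properties of the Design

Assumption (A1) is a smoothness condition that allows the copula density to vanish or blow up at the boundary. Assumption (A2) says that two inputs are rarely extreme together.

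**Theorem 1.** *Assume (A1) and (A2). There is a constant $C$, depending only on $\kappa$, with the following property. If $0<\varepsilon\le1/2$ and $n\ge(dL/(\gamma\varepsilon))^{C/\gamma}$, there is an exact Latin design of size $n$ such that*

$$\operatorname{Var}\hat I(f)\le\frac{1+\varepsilon}{n}\min_{g\in\mathcal A_n}\|f-g\|^2\qquad\text{for all }f\in L^2(P). \tag{6}$$

*Remark 1.* Take $\varepsilon=1/\log n$. Since stratum averages of a function converge to it in $L^2(0,1)$, we obtain Stein's bound in the original inputs:

$$\limsup_{n\to\infty}\,n\operatorname{Var}\hat I(f)\le\inf_{g_i\in L^2(0,1)}\mathbb E\Big(f(X)-\sum_ig_i(X_i)\Big)^2. \tag{7}$$

*Remark 2.* No exact Latin design satisfies (6) with a factor below 1. Indeed, if $f$ is the indicator of a subset of $\{x_1\in I_1\}$ of probability $t$, then $\operatorname{Var}\hat I(f)=t(1-nt)/n$ and $\|f\|^2=t$. Now let $t\to0$.

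Without (A2), only a polylogarithmic number of strata at the ends of each axis need to be merged.

**Theorem 2.** *Assume (A1). There is $C=C(\kappa)$ such that, if $0<\varepsilon\le1/2$ and $n\ge(dL/\varepsilon)^C$, there are an integer $r\le(dL\varepsilon^{-1}\log n)^C$ and an exact design with the following properties.*

*In every coordinate, each of $I_{r+1},\dots,I_{n-r}$ contains exactly one point, and each of $(0,r/n]$ and $(1-r/n,1]$ contains exactly $r$ points. Inequality (6) holds with the $g_i$ also required to be constant on these two end intervals. In particular, (7) is still attained.*

The last result shows that the restrictions in Theorem 1 do not come from our method.

**Theorem 3.**

*(a) For the Clayton copula with $d\ge3$ and parameter $\theta\ge4$, there is no exact Latin design of any size $n\ge2$.*

*(b) For the Gaussian copula with all correlations equal to $\rho\in(0,1)$, there is $C(\rho)$ such that no exact Latin design exists when $n\ge3$ and $d\ge n^{C(\rho)}$.*

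## 3. EXAMPLES

We use the notation $\bar x_i$, $\ell$ and $\partial_u$ of A.1.

### 3.1 Gaussian Copulas

Let the correlation matrix $\Sigma$ have smallest eigenvalue $\lambda>0$, and put $\rho=\max_{i\ne j}|\Sigma_{ij}|\le1-\lambda$. The copula density $c$ is proportional to $\exp(-z^TQz/2)$, where $z_i=\Phi^{-1}(x_i)$ and $Q=\Sigma^{-1}-I$ has operator norm at most $1/\lambda$.

The mixed derivative of $c$ in $(z_i)_{i\in u}$, divided by $c$, is a sum over the partitions of $u$ into singletons and pairs. There are at most $d^{|u|}$ of these. A singleton contributes a factor $-(Qz)_i$, and a pair contributes $-Q_{ij}$. Moreover $|z_i|\le\sqrt{2\ell(x)}$ and $dz_i/dx_i\le\sqrt{\pi/2}/\bar x_i$. Hence (A1) holds with $\kappa=1/2$ and $L=8d^{3/2}/\lambda$.

For (A2), let $t=\Phi(-z)\le1/2$ and $w=\sqrt{2/(1+\rho)}$. If $|Z_i|,|Z_j|\ge z$, then one of the four sums $\pm Z_i\pm Z_j$ is at least $2z$. By log-concavity of $\Phi$, this has probability at most

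$$4\Phi(-wz)\le2(2t)^w\le8t^w.$$

Thus (A2) holds with $\gamma=(1-\rho)/4\le w-1$. Theorem 1 therefore gives an exact Latin design satisfying (6) whenever

$$n\ge\big(d/(\lambda\varepsilon)\big)^{C/(1-\rho)},$$

where $C$ is an absolute constant.

In the equicorrelated case $\lambda=1-\rho$. Together with Theorem 3(b), this shows that for large $d$ the sample size from which exact Latin designs exist lies between two positive powers of $d$. For independent inputs there is no such threshold.

### 3.2 Other Families

A density that is positive and of class $C^d$ on the closed cube satisfies (A1) with $\kappa=0$ and (A2) with $\gamma=1$. Both assumptions are preserved by finite mixtures.

The Clayton copula has distribution function $S^{-1/\theta}$, where $S=\sum_ix_i^{-\theta}-d+1$. Its density is proportional to $S^{-d-1/\theta}\prod_ix_i^{-\theta-1}$. Since $x_i^{-\theta}\le S$, Leibniz's rule gives (A1) with $\kappa=0$ and $L=(2d+1)\theta+2$. So Theorem 2 applies for every $\theta>0$, and Theorem 3(a) shows that (A2) cannot be removed from Theorem 1.

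Theorem 2 also covers nonsingular Student copulas. In terms of the Student quantiles $z_i$, the mixed derivatives of the density are $O\big(c\prod_{i\in u}(1+|z_i|)^{-1}\big)$, while $dz_i/dx_i=O((1+|z_i|)/\bar x_i)$. Thus (A1) holds with $\kappa=0$.

## 4. DISCUSSION AND CONCLUSION

For Gaussian dependence there is no need to choose between the joint law and the stratification of the margins. Both can be kept exactly, together with the variance guarantee of the independent case. The required sample size is polynomial in the dimension, and it has to be. For smooth copulas with tail dependence an obstruction can appear, but it is confined to a few strata at the ends of each axis.

Our results establish which designs exist, and we do not claim a fast algorithm. The construction uses the probabilities of all cells, and the exponents have not been optimized. An efficient implementation, a central limit theorem, and a characterization of the tail dependent copulas that admit exact Latin designs are left open.

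## APPENDIX: PROOFS OF THEOREMS

### A.1 Assumptions

Write $\bar x_i=\min(x_i,1-x_i)$, $\ell(x)=1+\max_i\log(1/\bar x_i)$ and $\partial_u=\prod_{i\in u}\partial/\partial x_i$. The constants satisfy $L\ge1$, $\kappa\ge0$ and $0<\gamma\le1$.

**(A1)** $P$ has a positive density $c$ of class $C^d$ on $(0,1)^d$, and for every nonempty $u\subset\{1,\dots,d\}$,

$$|\partial_uc(x)|\le c(x)\prod_{i\in u}\frac{L\,\ell(x)^\kappa}{\bar x_i}.$$

**(A2)** For $i\ne j$ and $0<t\le1/2$, $\ \mathbb P(\bar X_i\le t,\ \bar X_j\le t)\le Lt^{1+\gamma}$.

Assumption (A1) is a relative form of the boundary growth conditions used in quasi-Monte Carlo theory (Owen 2006). Assumption (A2) is asymptotic independence at a polynomial rate, as in Ledford and Tawn (1996).

Below, the constants implied by $O(\cdot)$ are absolute. Under the first condition in (5), the definition of the blocks gives the following facts.

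- $M\le2KJ+6K\le\bar M$.
- Adjacent regular blocks have sizes within a factor 4 of each other.
- $m_b/n\le2\bar x/K$ for every $x\in B_b$.
- The central blocks have more than $n/(8K)\ge m_+$ strata. Hence the small blocks form an initial and a final segment of $B_1,\dots,B_M$.
- Small blocks and extreme strata lie within $2Km_+$ strata of an end of the axis.

### A.2 Three Lemmas

**Lemma 1.** *Assume (A1) and $n\ge8Km_+$.*

*(i) For every box $D$, the law $p(\cdot\mid D)$ is a finite mixture of profiles that are $\eta$-flat on $D$, in which $u_D$ has weight at least $1/2$.*

*(ii) If two boxes $D,D'$ differ in one direction only, where their sides are adjacent regular blocks, then $P(D')\ge P(D)/10$.*

*Proof.* The cube $[1/(2n),1-1/(2n)]^d$ has probability at least $1-d/n\ge1/2$, so $c\ge1/2$ somewhere on it. By (A1), the oscillation of $\log c$ on this cube is at most $2dL(1+\log2n)^\kappa\log n$. Every cell meets the cube in a volume of at least $(2n)^{-d}$, and so has probability at least $e^{-H_0}$.

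Since $\mathbb P(\ell(X)>1+t)\le2de^{-t}$, every nonempty union $D$ of cells satisfies

$$\mathbb P\big(\ell(X)>1+\log(2d)+H_0+t\mid X\in D\big)\le e^{-t}.$$

A standard exponential variable has $L^q$ norm at most $q$ for $q\ge1$. Taking $q=1+\kappa d$ gives

$$\int_D(L\ell^\kappa)^{|u|}\,c\le H^{|u|}P(D). \tag{8}$$

(i) Let $R$ be the set of directions in which $D$ has a regular side, and rescale these sides to $[0,1]$. Put $\chi(y,t)=t-\mathbf 1_{\{t>y\}}$. Then $|\chi|\le1$ and $\int_0^1\chi(y,t)\,dy=0$, and every $g\in C^1[0,1]$ satisfies the standard identity

$$g(y)=\int_0^1g(t)\,dt+\int_0^1g'(t)\chi(y,t)\,dt.$$

Apply this identity to $c$ in each direction of $R$, and integrate over the other sides. The conditional density of the rescaled coordinates, given $D$, becomes

$$1+\sum_{\emptyset\ne u\subset R}\int\beta_u(t)\prod_{i\in u}\eta\chi(y_i,t_i)\,dt.$$

By (A1), (8) and the bound on the block lengths,

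$$\int|\beta_u|\le\Big(\frac{2H}{K\eta}\Big)^{|u|}\le(4d)^{-|u|}.$$

The sum of these integrals over $u\neq\emptyset$ is at most $e^{1/4}-1<1/2$.

For $\sigma=\pm1$, the function $1+\sigma\prod_{i\in u}\eta\chi(y_i,t_i)$ is the average of the product densities $\prod_{i\in u}(1+\sigma_i\eta\chi(y_i,t_i))$ over all signs with $\prod_i\sigma_i=\sigma$. Taking $\sigma=\operatorname{sign}\beta_u(t)$ writes the conditional density as a mixture of such products and of the uniform density. The latter has weight $1-\sum_u\int|\beta_u|\ge1/2$.

Passing to cells gives $\eta$-flat profiles. These form a compact set, so the mixture can be taken finite by Carathéodory's theorem.

(ii) Let $i$ be the direction concerned, and let $h$ be the length of the union of the two sides. On this union $h\le10\bar x_i/K$. Let $g(x_i)$ be the integral of $c$ over the other sides. By (8), its oscillation is at most

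$$\int_{D\cup D'}|\partial_ic|\le\frac{10H}{K}\,\frac{P(D\cup D')}h\le\frac{P(D\cup D')}{2h}.$$

So $g$ is everywhere at least half its mean. The side of $D'$ has length at least $h/5$, which gives the claim. ∎

The next lemma is a fixed-size variant of the sub-isotropic rounding of Bansal (2019). The duality argument in its proof follows Bansal and Garg (2017).

**Lemma 2.** *Let $\nu$ be a probability on a finite set, let $\varphi_1,\dots,\varphi_t$ be functions with values in $[0,1]$, and put $r=\lceil(t+1)/\varepsilon\rceil$. For every $N$ there are random elements $\omega_1,\dots,\omega_N$ with mean measure $N\nu$ such that*

$$\Big|\sum_k\varphi_j(\omega_k)-N\nu(\varphi_j)\Big|\le3r\quad\text{almost surely, for all }j,$$

$$\operatorname{Var}\sum_kF(\omega_k)\le\frac{N\nu(F^2)}{1-\varepsilon}\quad\text{for all }F.$$

*Proof.* If $N\le r$, take an i.i.d. sample. Otherwise replace each element $\omega$ by $N$ copies of weight $(N-r)\nu(\omega)/N$, and let $x$ be the vector of weights. Put $\varphi_0=1$.

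Consider the random vectors $y$ with entries in $[0,1]$ such that

$$\mathbb Ey=x,\qquad\langle y-x,\varphi_j\rangle=0\ \ (0\le j\le t),\qquad(1-\varepsilon)\operatorname{Cov}y\preceq\operatorname{diag}\operatorname{Cov}y.$$

Their laws form a nonempty weakly compact set. Choose one that maximizes the trace of $\operatorname{Cov}y$. We claim that $y$ then has at most $r$ fractional entries almost surely.

If not, some set $A$ with $|A|>r$ is the set of fractional entries with positive probability. The space $E\subset\mathbb R^A$ orthogonal to all the $\varphi_j$ has dimension greater than $(1-\varepsilon)|A|$.

There is a nonzero matrix $U\succeq0$ with range in $E$ and $(1-\varepsilon)U\preceq\operatorname{diag}U$. Indeed, otherwise the minimax theorem, applied to positive semidefinite matrices of trace one, gives $G\succeq0$ with

$$(1-\varepsilon)v^TGv>v^T(\operatorname{diag}G)v\qquad\text{for all }v\in E\setminus\{0\}.$$

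Write $G=T\Gamma T$, where $T=(\operatorname{diag}G)^{1/2}$, $\Gamma\succeq0$ and $\operatorname{tr}\Gamma\le|A|$. The displayed inequality shows that $T$ is injective on $E$, and that $\Gamma$ has at least $\dim E$ eigenvalues above $1/(1-\varepsilon)$. This contradicts the bound on the trace.

Now take a bounded centered vector in $E$, independent of $y$, with covariance $U$. Add a small multiple of it to $y$ on an event of positive probability where the entries in $A$ are bounded away from 0 and 1. This preserves all the constraints and increases the trace, which proves the claim.

Round the entries of $y$ independently to a 0–1 vector $z$ with $\mathbb E(z\mid y)=y$. This adds a nonnegative diagonal matrix to the covariance, so

$$(1-\varepsilon)\operatorname{Cov}z\preceq\operatorname{diag}\operatorname{Cov}z\preceq\operatorname{diag}x.$$

Also $|\langle z-x,\varphi_j\rangle|\le r$ for $0\le j\le t$. Complete the elements selected by $z$ to a sample of size $N$ with i.i.d. draws from $\nu$. The number of added draws lies in $[0,2r]$ and has mean $r$. This gives the mean measure and the bound $3r$.

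Since $N$ is fixed, for the variance we may assume $\nu(F)=0$. The variance then equals $\operatorname{Var}\langle z,F\rangle+r\nu(F^2)$, which is at most $N\nu(F^2)/(1-\varepsilon)$. ∎

**Lemma 3.** *Let $A$ be an $m\times m$ doubly stochastic matrix with $m\ge1/\varepsilon$ and $|mA_{ka}-1|\le\varepsilon^2$. There is a random permutation $\pi$ with $\mathbb P(\pi(k)=a)=A_{ka}$ such that, for every array $v$,*

$$\operatorname{Var}\sum_kv_{k\pi(k)}\le(1+O(\varepsilon))\sum_k\operatorname{Var}v_{k\pi(k)}.$$

*Proof.* Put $h_{ka}=mA_{ka}-1$, so that the rows and columns of $h$ sum to zero. Put also $\vartheta=2\lfloor m/2\rfloor/m$ and $\lambda=(m-1)^2/(\vartheta m^2)\le1$.

Let $\sigma,\sigma'$ be independent uniform permutations, and set $\pi_0=\sigma'\sigma^{-1}$. Pair the rows $\sigma(2j-1)$ and $\sigma(2j)$ for $j\le m/2$. For a pair $(k,l)$ with $\pi_0(k)=a$ and $\pi_0(l)=b$, exchange the two values with probability

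$$\lambda\,(h_{kb}+h_{la}-h_{ka}-h_{lb})_+\le4\varepsilon^2,$$

using an independent uniform variable for each $j$. Call the result $\pi$. Subtracting the exchanges that leave $(k,a)$ from those that reach it gives

$$\mathbb P(\pi(k)=a)-\frac1m=\frac{\vartheta\lambda}{m(m-1)^2}\sum_{l,b}(h_{ka}+h_{lb}-h_{kb}-h_{la})=\frac{h_{ka}}m.$$

The terms with $l=k$ or $b=a$ vanish, which is why the sum may run over all $l,b$. Hence $\pi$ has mean $A$.

Center each row of $v$ under $A$, and let $\tau^2=m^{-1}\sum_{k,a}v_{ka}^2$. Then $(1-\varepsilon^2)\tau^2\le\sum_k\operatorname{Var}v_{k\pi(k)}$. Write

$$\sum_kv_{k\pi(k)}=\sum_kv_{k\pi_0(k)}+\sum_j\psi_j,$$

where $\psi_j$ is the change made in pair $j$. The first sum has variance at most $m\tau^2/(m-1)$ (Hoeffding 1951). Also $\mathbb E\psi_j^2\le64\varepsilon^2\tau^2/m$.

The random transposition walk has spectral gap $2/m$ (Diaconis and Shahshahani 1981). That is, for independent uniform positions $I,I'$ and any function $F$,

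$$\operatorname{Var}F(\sigma)\le\frac m4\,\mathbb E\big(F(\sigma)-F(\sigma\circ(I\,I'))\big)^2.$$

A transposition changes at most two of the $\psi_j$, so for $\sum_j\psi_j$ the mean squared change is at most $16\,\mathbb E\psi_1^2$. Apply the Efron–Stein inequality to $\sigma$, $\sigma'$ and the uniform variables. This gives

$$\operatorname{Var}\sum_j\psi_j\le(4m+4m+m/2)\,\mathbb E\psi_1^2\le576\,\varepsilon^2\tau^2.$$

The triangle inequality for standard deviations ends the proof. ∎

We also use the following known property of pivotal sampling (Deville and Tillé 1998; Srinivasan 2001). Given probabilities with an integer sum, there are Bernoulli variables $\xi_k$ with these means, a constant sum and nonpositive pairwise covariances. Their covariance matrix has zero row sums, so it is dominated by twice its diagonal. Hence

$$\operatorname{Var}\sum_k\xi_kv_k\le\frac12\sum_kv_k^2. \tag{9}$$

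### A.3 Proof of Theorem 1

Both conditions in (5) hold if $n^\gamma\ge\Lambda^{C_1}$ for a suitable $C_1(\kappa)$. Since $\log n\le(2C_1/\gamma)\,n^{\gamma/(2C_1)}$, this follows from the assumed lower bound on $n$. We prove the theorem for $\varepsilon\le1/100$, with $1+O(\varepsilon)$ in place of $1+\varepsilon$. Dividing $\varepsilon$ by an absolute constant and enlarging $C$ then gives the statement.

*Drawing group 0.* Let $W_*$ be the restriction of $W_0$ to exceptional boxes, and let $q$ be its mass. An exceptional box has two sides within $2Km_+$ strata of an end. Hence $q\le\alpha^2$ by (A2) and (5).

Let $e$ range over the $2ds$ pairs formed by a direction and an extreme stratum. Let $W_e$ be the restriction of $W_0$ to simple boxes with side $e$, and let $q_e\le q$ be the $W_*$-mass of the boxes with side $e$. The margins of $P$ are uniform and the auxiliary groups use only inner boxes, so $W_e$ has mass $1-q_e$.

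Let $\nu_0$ be the normalized restriction of $W_0$ to inner boxes. Before normalization its mass is at least $N_0-2ds\ge(1-3\varepsilon)n-2ds\ge1$. Make the following independent draws:

- $N_0-2ds$ rows from $\nu_0$ by Lemma 2, balancing the $\varphi_{ib}$;
- one row from $W_e/(1-q_e)$ for each $e$;
- with probability $q$, one row from $W_*/q$.

If the last row is present and has $j$ extreme sides, delete the $j$ rows drawn for these sides and add $j-1$ independent rows from $\nu_0$.

There are now $N_0$ rows, and every $e$ is a side of exactly one of them. The mean measure agrees with $W_0$ on simple and exceptional boxes. On inner boxes it is a multiple of $\nu_0$. As the total mass is $N_0$, the mean measure is $W_0$.

For any function $F$, the sum of $F$ over the rows drawn before the deletions has variance at most $(1-\varepsilon)^{-1}\int F^2dW_0$. The deletions and additions change at most $2d$ terms. By the Cauchy–Schwarz inequality, the change has second moment at most

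$$2d\Big(\sum_e\frac{q_e}{1-q_e}\int F^2dW_e+dq\,\nu_0(F^2)\Big)\le2d^2q\int F^2dW_0\le2\varepsilon^2\int F^2dW_0.$$

Together with Lemma 2 for the other groups, this gives

$$\operatorname{Var}\sum_{k\in\text{group }j}F(\mu^k)\le(1+O(\varepsilon))\int F^2dW_j,\qquad j=0,\dots,3. \tag{10}$$

*The corrections are always feasible.* Each use of Lemma 2 involves fewer than $2dM$ functions, so its errors are at most $\Delta_*$. The remaining $2ds$ rows of group 0 contribute at most $2ds$ to $|\Delta^0_{ib}|$.

If $B_b$ is small, they contribute at most $d$. Indeed, all the blocks on one side of the boundary between $B_b$ and $B_{b+1}$ are then extreme or small. Exactly $s$ of these rows occupy the extreme strata on that side. Only the exceptional row and the added rows, at most $d$ in all, can have a small side.

Thus $\sum_j|\Delta^j_{ib}|$ is at most $5\Delta_*$ if $B_b$ is small, and at most $3ds$ in any case. By the choice of $m_-$ and $m_+$,

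$$\max\Big\{\Delta_*,\ \sum_j|\Delta^j_{ib}|\Big\}\le\alpha\sqrt{m_b/\bar M}\le\frac{\alpha m_b}{160}. \tag{11}$$

The boxes with side $B_b$ in direction $i$ have total $nP$-mass $m_b$. Those that are not inner account for at most $q\le1$ if $B_b$ is small, and for at most $2ds\le m_+/2$ otherwise. The inner ones therefore have mass at least $m_b/2$.

By Lemma 1(ii), each label of each auxiliary group has weight at least $\alpha m_b/20\ge1$ before rescaling. So the rescaling is possible and leaves weight at least $\alpha m_b/40$. By (11),

$$N^j_{ib}\ge\alpha m_b/80\qquad(j=1,2,3). \tag{12}$$

In particular, the numbers (3) lie in $[0,1]$.

*The design is Latin.* By (2),

$$\sum_k\varphi_{ib}(\mu^k)=n_b+\sum_j\Delta^j_{ib}.$$

The rows of groups 1 and 2 with label $(i,b)$ contribute $1/2$ each. Every other row contributes 0 or 1, and Step 2 does not alter its contribution. Replacing the halves by the probabilities (3) makes the total exactly $n_b$. These probabilities thus have an integer sum, and pivotal sampling applies.

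After Step 2, exactly $n_b$ rows have their $i$th side within the first $n_b$ strata, for every $b<M$. Each extreme stratum holds one row. Hence every block $B_b$ holds exactly $m_b$ rows in every direction.

The function $\delta_i$ sums to zero over each block. On $B_b$ it is a sum of at most $m_b$ terms bounded by $\eta/m_b$, so $|\delta_i|\le\eta$. By (12), formula (4) defines an $\varepsilon^2$-flat law. The corrections add up to $-\delta_i$, so after Step 3 every stratum has total mass 1. Lemma 3 therefore applies in Step 4, and the design is Latin.

*The design is exact.* Fix $f\in L^2(P)$, and let $\bar f$ be its conditional mean on each cell. Put

$$T=\sum_kf(X^k),\qquad F(\mu)=\mu(\bar f),\qquad V=n\|f\|^2,\qquad V_0=\int F^2dW_0\le V.$$

Let $\mathcal F_1$ and $\mathcal F_2$ be the $\sigma$-fields generated by Step 1 and by Steps 1–2. Given $\mathcal F_2$, the directions are treated independently. The cell of each row then has the product law of its corrected factors.

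For a row $k$ of group 1 or 2, put $v_k=u_D(\bar f)-u_{D'}(\bar f)$. For $a\in B_b$, let $w_i(a)$ be the average of $u_D(\bar f\mid i\text{th stratum}=a)$ over the rows of group 3 with label $(i,b)$. Put $w_i=0$ on the extreme strata. Each row is corrected in at most one direction, so

$$\mathbb E(T\mid\mathcal F_1)=\sum_kF(\mu^k)-R_1-R_2-R_3, \tag{13}$$

where

$$R_1=\sum_{i,b}\frac{\Delta^0_{ib}+\Delta^2_{ib}+\Delta^3_{ib}}{N^1_{ib}}\sum_{\substack{k\in\text{group }1\\ \text{label }(i,b)}}v_k,\qquad R_2=\sum_{i,b}\frac{\Delta^1_{ib}}{N^2_{ib}}\sum_{\substack{k\in\text{group }2\\ \text{label }(i,b)}}v_k,$$

$$R_3=\sum_{i,a}\delta_i(a)w_i(a).$$

The $\Delta^j_{ib}$ are centered by definition. The auxiliary profiles of Step 1 satisfy $\mu_i=\Pi\mu_i$, so (2) gives $\mathbb E\delta_i=\mathbf 1-\Pi\mathbf 1=0$. Since the groups are independent, $\mathbb E(R_j\mid\text{group }j)=0$ for $j=1,2,3$.

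Hence $\mathbb ET=n\,\mathbb Ef(X)$ for every $f$. The points are listed in random order, so each has law $P$.

*The variance.* We bound the three terms of

$$\operatorname{Var}T=\operatorname{Var}\mathbb E(T\mid\mathcal F_1)+\mathbb E\operatorname{Var}\big(\mathbb E(T\mid\mathcal F_2)\mid\mathcal F_1\big)+\mathbb E\operatorname{Var}(T\mid\mathcal F_2). \tag{14}$$

By (2) and Jensen's inequality,

$$\mathbb E\sum_{k\in\text{group }j}\mu^k(\bar f^2)\le2\varepsilon V\quad(j=1,2,3),\qquad v_k^2\le4\mu^k(\bar f^2). \tag{15}$$

By (9), the second term of (14) is therefore $O(\varepsilon)V$.

For the first term, (10) and (15) give $\operatorname{Var}\sum_kF(\mu^k)\le V_0+O(\varepsilon)V$. For $j=1,2$, the Cauchy–Schwarz inequality with (11) and (12) gives

$$R_j^2\le\Big(\sum_{i,b}\frac{\alpha^2m_b/\bar M}{\alpha m_b/80}\Big)\sum_{k\in\text{group }j}v_k^2\le80\,\varepsilon\sum_{k\in\text{group }j}v_k^2.$$

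Thus $\mathbb ER_j^2=O(\varepsilon^2)V$.

Given group 3, $R_3$ is a centered sum over group 0 of the function $G(\mu)=\sum_i(\mu_i-\Pi\mu_i)(w_i)$. Flatness gives $G(\mu)^2\le d\eta^2\sum_i(\Pi\mu_i)(w_i^2)$, and (2) gives $\int\Pi\mu_i(a)\,dW_0\le1$. Using (10), and then Jensen's inequality with (12) and (15),

$$\mathbb ER_3^2\le O(d\eta^2)\,\mathbb E\sum_{i,a}w_i(a)^2\le O(d\eta^2)\,\frac{80}\alpha\,2\varepsilon V=O(\varepsilon^2)V.$$

By (13) and the triangle inequality, the first term of (14) is at most $V_0+O(\varepsilon)V$.

For the third term, index the points by their rows and condition on $\mathcal F_2$. Reveal the strata one direction at a time, and finally the positions within the cells. At direction $i$, the martingale increment of $f(X^k)$ is, given the past, a centered function of the $i$th stratum of row $k$ alone.

By Lemma 3 and the independence of the blocks, the increment of $T$ has conditional variance at most $1+O(\varepsilon)$ times the sum of the individual ones. At the last stage the rows are conditionally independent. Summing over the stages gives

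$$\mathbb E\operatorname{Var}(T\mid\mathcal F_2)\le(1+O(\varepsilon))\,\mathbb E\sum_k\operatorname{Var}(f(X^k)\mid\mathcal F_2)\le(1+O(\varepsilon))(V-V_0).$$

The last inequality uses $\mathbb E\sum_kf(X^k)^2=V$, which follows from exactness, and $\mathbb E(f(X^k)\mid\mathcal F_2)=F(\mu^k)$ in group 0.

Adding the three bounds gives $\operatorname{Var}T\le(1+O(\varepsilon))\,n\|f\|^2$. The design does not depend on $f$, and $\hat I(g)$ is constant for $g\in\mathcal A_n$. Applying the bound to $f-g$ proves (6). ∎

### A.4 Proof of Theorem 2

Only the first condition in (5) is needed. It follows from the assumed bound on $n$ by the argument at the start of A.3, with $\gamma=1$. We make three changes to the construction.

First, every box is treated as inner. Auxiliary profiles are attached to a box only in the directions where its side is regular. Lemma 1 covers all boxes, so (2) still holds.

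Second, all of group 0 is drawn by Lemma 2. Then (10) is immediate. We have $\sum_j|\Delta^j_{ib}|\le4\Delta_*$, and the boxes with a given side $B_b$ have total $nP$-mass $m_b$. So (11) and (12) hold without (A2).

After Step 2, exactly $n_b$ rows again lie within the first $n_b$ strata for each $b<M$. Thus $B_2,\dots,B_{M-1}$ hold the right numbers of rows. So do the two end intervals, each consisting of $r=s+m_-$ strata.

Third, Steps 3 and 4 are applied only to $B_2,\dots,B_{M-1}$. In the other blocks each row draws its stratum independently from its factor, and we put $w_i=0$ there. Independent draws satisfy the variance inequality of Lemma 3 with constant 1. The proofs of exactness and of $\operatorname{Var}T\le(1+O(\varepsilon))\,n\|f\|^2$ are therefore unchanged.

The functions $g$ of the statement are integrated without error, which gives the stated form of (6). With $\varepsilon=1/\log n$ we have $r/n\to0$, and (7) follows. ∎

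### A.5 Proof of Theorem 3

(a) Let $E$ be the event that at least two of the first three coordinates lie in $I_1$. A Latin design has at most one point in $E$, since two such points would share the stratum $I_1$ in some coordinate. An exact Latin design thus requires $nP(E)\le1$. This is one of the clique inequalities of Balas and Saltzman (1989).

Put $t=1/\theta\in(0,1/4]$ and $y=1-n^{-\theta}\in[1/2,1]$. For the Clayton copula, inclusion–exclusion gives

$$nP(E)=3(1+y)^{-t}-2(1+2y)^{-t}.$$

This is nonincreasing in $y$ on $[1/2,1]$, because $(1+2y)/(1+y)\ge4/3$ there. Hence $nP(E)\ge\psi(t)=3\cdot2^{-t}-2\cdot3^{-t}$.

The derivative $\psi'(t)=3^{-t}\{2\log3-3(3/2)^t\log2\}$ changes sign once, from positive to negative. Since $\psi(0)=1$ and $\psi(1/4)>1.003$, we have $\psi>1$ on $(0,1/4]$. So no exact Latin design exists.

(b) Let $A^+(x)$ and $A^-(x)$ be the proportions of coordinates of $x$ lying in $I_n$ and in $I_1$. In a Latin design,

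$$\sum_kA^+(X^k)=\sum_kA^-(X^k)=1. \tag{16}$$

Write $\Phi^{-1}(X_i)=\sqrt{1-\rho}\,(Z+\xi_i)$, where the $\xi_i$ are standard normal, $Z\sim N(0,\rho/(1-\rho))$, and all are independent. Put

$$\zeta=\Phi^{-1}(1-1/n)/\sqrt{1-\rho},\qquad\beta=\Phi(-2\zeta-1).$$

Given $Z$, the variable $dA^\pm(X)$ is binomial with parameters $d$ and $\Phi(\pm Z-\zeta)$. If $Z\ge-\zeta-1$, then $\Phi(Z-\zeta)\ge\beta$. Otherwise $\Phi(-Z-\zeta)\ge\Phi(1)>(1+\beta)/2$. By Hoeffding's inequality, the event $E=\{A^+\le\beta/2,\ A^-\le1/2\}$ therefore has probability at most $e^{-d\beta^2/2}$.

Suppose that an exact Latin design exists. If $A^+(X^1)>1-\beta/2$, then (16) forces $X^2$ or $X^3$ to lie in $E$. Hence

$$P(A^+>1-\beta/2)\le2e^{-d\beta^2/2}.$$

On the other hand, if $Z\ge3\zeta+2$, then

$$\mathbb E(1-A^+\mid Z)\le\Phi(-2\zeta-2)\le e^{-3/2}\beta\le\beta/4.$$

By Markov's inequality, $A^+>1-\beta/2$ then has conditional probability at least $1/2$. Consequently

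$$\mathbb P(Z\ge3\zeta+2)\le4e^{-d\beta^2/2}.$$

Since $0\le\zeta\le\sqrt{2\log n/(1-\rho)}$, both $\beta$ and the left side are at least $n^{-C_2}$ for some $C_2(\rho)$. It follows that $d\le2n^{2C_2}(\log4+C_2\log n)$, which is less than $n^{C(\rho)}$ for a suitable $C(\rho)$. ∎
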